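\documentclass[12pt, a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage[numbers]{natbib}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\newcommand{\Norm}[1]{\left\|#1\right\|}
\newcommand{\BlackBox}{\rule{1.5ex}{1.5ex}}
\newcommand{\qed}{\hfill\BlackBox\\[2mm]}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ind}{\mathbb{I}}
\newcommand{\loss}[1]{\ell(s,#1)}
\newcommand{\learnrule}{\mathcal{A}}
\newcommand{\ERMho}[1]{\widehat{f}^{\,\mathrm{ho}}_{#1}}
\newcommand{\ERMag}[1]{\widehat{f}^{\,\mathrm{ag}}_{#1}}
\newenvironment{proof}{\par\noindent{\bf Proof\ }}{\qed}
\DeclareMathOperator*{\argmin}{argmin}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{Theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{Definition}[lemma]{Definition}
\newtheorem{hyp}{Hypothesis}[section]

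\title{A short proof of the oracle inequality for aggregated hold-out in sparse Huber regression}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Aggregated hold-out (Agghoo) tunes a hyperparameter by averaging the predictors chosen on several training/validation splits. Maillard showed that, for sparse linear regression with the Huber loss, it satisfies an oracle inequality with leading constant close to one, with no moment assumption on the response. This article gives a short and self-contained proof of that theorem. Each candidate is compared with the oracle by one Chernoff bound. A single weighted moment of the difference between the two predictors controls both this bound and the curvature of the risk, and the unlikely event that a poor candidate is selected costs only the $L^1$ diameter of the collection. The hypotheses are unchanged and both remainder terms are smaller.
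\end{abstract}

\section{Introduction}

In high-dimensional linear regression, methods such as the Lasso \cite{Tib1996} produce a whole path of predictors, which can be indexed by the number of covariates they use \cite{ZHT2007}. The statistician must then turn this path into one predictor. When the noise is heavy-tailed, it is natural to judge the result by a Lipschitz loss such as Huber's \cite{Huber1964}. The benchmark is the \emph{oracle}, the point of the path with least risk, and an \emph{oracle inequality} states that a data-driven procedure does almost as well.

The most elementary such procedure is the hold-out, which fits the candidates on one part of the sample and ranks them on the rest (see \cite{AC2010} for a survey). Aggregated hold-out, or Agghoo, repeats this over several splits and averages the winners. Maillard, Arlot and Lerasle \cite{MAL2021} began its theoretical study, and observed that for a convex risk it inherits the oracle inequalities in expectation of the hold-out.

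For bounded losses, the hold-out has a very short analysis, found in Massart's book \cite[Chapter 8]{Massart2007} and in Blanchard and Massart \cite{BM2006}. One compares each candidate with the oracle by Bernstein's inequality, takes a union bound, and absorbs the variance into the excess risk by a margin condition. Mitchell and van de Geer \cite{MvdG2008} treat unbounded losses, under tail conditions with a scale common to all candidates. Sparse linear predictors do not fit readily into either framework. They may lie very far apart, and the Huber risk grows only linearly at large distances, so that a quadratic margin condition holds only locally. Local conditions of this kind have been derived from norm equivalences in the study of empirical risk minimization \cite{Mendelson2018,CLL2020}.

Maillard \cite[Theorem 3.2]{Maillard2022} overcame these difficulties. He proved an oracle inequality for Agghoo under an $L^{\psi_1}$--$L^2$ norm inequality on sparse linear forms and a polynomial bound on the $L^1$ size of the estimators. To our knowledge, his is the only proof available. It relies on a general hold-out theorem \cite[Theorem 17]{MAL2021}, whose hypotheses are two families of bounds on the moments of all orders of the loss differences. Checking them takes five preliminary lemmas on tails and moments, an interpolation argument for the margin condition and a bound on the Orlicz diameter of the collection. Four remainder terms, defined through fixed points, must then be estimated.

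The present article gives a direct proof, which uses only Taylor's formula, the inequalities of Jensen and Markov, and a union bound. Let $W$ be the difference between two candidates, evaluated at a new point, and let $\sigma$ be its $L^2$ norm. The main observation is that the one estimate
\begin{equation}\label{eq_intro}
 E\bigl[W^2 e^{|W|/(M\sigma)}\bigr]\le 2\sigma^2
\end{equation}
yields both the deviation inequality and the margin condition, at every value of $\sigma$. This estimate follows from the norm inequality by applying Jensen's inequality to the probability with density $W^2/\sigma^2$. Moreover, no deviation inequality is needed on the event where the selection fails: the loss is Lipschitz, so the damage is at most proportional to the $L^1$ diameter of the collection.

Several ingredients come from earlier work. The comparison with the oracle followed by a union bound is the scheme of \cite{Massart2007,BM2006}, and the reduction to a single split is from \cite{MAL2021}. Weighted moments like \eqref{eq_intro} are a known way to run a Chernoff bound; see for instance Cai and Liu \cite{CL2011}. From \cite{Maillard2022} we take three ideas: bounding the second derivative of the conditional risk from below, controlling the intercept through the monotonicity of the derivative of the loss, and offsetting a polynomial diameter by a polynomially small probability. No result of these works is used without proof.

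\section{Setting and Definitions}

Let $(X,Y)$ have distribution $P$ on $\R^d\times\R$. A \emph{predictor} is a measurable function $t:\R^d\to\R$, and $D_n=(X_i,Y_i)_{1\le i\le n}$ denotes an i.i.d.\ sample from $P$.

\begin{Definition}
The Huber loss with parameter $c>0$ is given by $\phi_c(u)=u^2/2$ if $|u|\le c$ and $\phi_c(u)=c(|u|-c/2)$ otherwise.
\end{Definition}

This function is even, convex and $c$-Lipschitz. Its derivative is Lipschitz, with $\phi_c''(u)=\ind_{|u|\le c}$ almost everywhere. A predictor $s$ is \emph{optimal} if, almost surely, $s(X)$ minimizes $u\mapsto E[\phi_c(Y-u)-\phi_c(Y)\mid X]$. The \emph{excess risk} of $t$ is
\[
 \loss{t}=E\Bigl[E\bigl[\phi_c(Y-t(X))-\phi_c(Y-s(X))\bigm| X\bigr]\Bigr]\in[0,+\infty].
\]
It is convex in $t$. It equals the usual difference of risks when these are finite, but it makes sense without any moment of $Y$.

\subsection{Sparse linear regression}

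We consider learning rules $\learnrule_1,\dots,\learnrule_K$ of the form
\[
 \learnrule_k(D):x\mapsto \hat q_k(D)+\langle\hat\theta_k(D),x\rangle .
\]
The number of non-zero coordinates of $v\in\R^d$ is written $\Norm{v}_0$.

\begin{hyp}\label{hyp_sparse}
Let $D=(X_i,Y_i)_{1\le i\le m}$ be a training sample and $\bar X=\frac1m\sum_{i}X_i$. Almost surely, for $1\le k\le K$:
\begin{enumerate}
 \item $\|\hat\theta_k(D)\|_0\le k$;
 \item $\hat q_k(D)$ minimizes $q\mapsto\sum_{i=1}^m\phi_c\bigl(Y_i-\langle\hat\theta_k(D),X_i\rangle-q\bigr)$, and among all minimizers it has the least value of $|q+\langle\hat\theta_k(D),\bar X\rangle|$.
\end{enumerate}
\end{hyp}

The motivating example in \cite{Maillard2022} is the Lasso with Huber loss, indexed by the size of its support.

\subsection{Aggregated hold-out}

\begin{Definition}
For $T\subset\{1,\dots,n\}$, put $D_n^T=(X_i,Y_i)_{i\in T}$ and
\[
 \hat k_T=\min\argmin_{1\le k\le K}\sum_{i\notin T}\phi_c\bigl(Y_i-\learnrule_k(D_n^T)(X_i)\bigr).
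\]
The hold-out predictor is $\ERMho{T}=\learnrule_{\hat k_T}(D_n^T)$. Given subsets $\cT=(T_1,\dots,T_V)$, the Agghoo predictor is
\[
 \ERMag{\cT}=\frac1V\sum_{j=1}^V\ERMho{T_j}.
\]
\end{Definition}

\section{Theoretical results}

\subsection{Hypotheses}

We work under the four hypotheses of \cite{Maillard2022} and keep their names. The first concerns the splits and the second the noise.

\paragraph{(Reg-$\cT$)}
The family $\cT$ is independent of $D_n$, and all its members have the same cardinality $n_t$, where $\max(3,n/2)\le n_t<n$. We set $n_v=n-n_t$.

\paragraph{(Lcs)}
For some optimal predictor $s$ and some $\eta>0$, almost surely,
\[
 P\bigl(|Y-s(X)|\le c/2\bigm| X\bigr)\ge\eta .
\]

In particular $\eta\le1$. The third hypothesis limits the size of the slopes.

\paragraph{(Uub)}
Write $\hat\theta_k=\hat\theta_k(D_{n_t})$, let $X$ be independent of $D_{n_t}$, and set
\begin{align*}
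 \hat A&=\max_{1\le k\le K}\ \max_{1\le i\le n_t}\bigl|\langle\hat\theta_k,X_i-EX\rangle\bigr|,\\
 \hat B&=\max_{1\le k\le K}\E\Bigl[\bigl|\langle\hat\theta_k,X-EX\rangle\bigr|\Bigm| D_{n_t}\Bigr].
\end{align*}
Both $\E[\hat A]$ and $\E[\hat B]$ are at most $Ln_t^\alpha$, for some real numbers $L,\alpha$.

\medskip
In \cite{Maillard2022}, Hypothesis \ref{hyp_sparse} and \textbf{(Uub)} are written for the indices $k\le n_t$, and the proof takes $K\le n_t$. We impose them only on the $K$ rules in competition, which covers that case and also allows $K>n_t$.

The last hypothesis concerns the design. As in \cite{Maillard2022}, let
\[
 \Norm{G}_{L^{\psi_1}}=\inf\bigl\{u>0: E[e^{G/u}]\le2\bigr\}.
\]
By Jensen's inequality and Fatou's lemma, $E[e^{G/u}]\le2$ for every positive $u\ge\Norm{G}_{L^{\psi_1}}$. The customary definition has $|G|$ in the exponent. It makes the next hypothesis stronger, so it is covered as well.

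\paragraph{(Ni)}
The coordinates of $X$ are square integrable. Let $\kappa$ be the least number $\kappa\ge1/\log2$ such that
\[
 \Norm{\langle v,X-EX\rangle}_{L^{\psi_1}}\le\kappa\Norm{\langle v,X-EX\rangle}_{L^2}
 \quad\text{whenever }\Norm{v}_0\le2K .
\]
For some constant $\nu_0$,
\[
 \kappa\log\kappa\le\nu_0\sqrt{\frac{n_v}{\log(K\vee n_t)}} .
\]

\subsection{Main Theorem}

\begin{Theorem}\label{thm_main}
Suppose that Hypothesis \ref{hyp_sparse}, \textbf{(Reg-$\cT$)}, \textbf{(Lcs)}, \textbf{(Uub)} and \textbf{(Ni)} hold, with $\alpha\ge-3$. For every $\theta\in(0,1)$ such that $\theta\ge120\sqrt{\alpha+3}\,\nu_0/\eta$,
\begin{equation}\label{eq_main}
\begin{split}
 (1-\theta)\,\E\bigl[\loss{\ERMag{\cT}}\bigr]
 &\le(1+\theta)\,\E\Bigl[\min_{1\le k\le K}\loss{\learnrule_k(D_{n_t})}\Bigr]\\
 &\quad+16(\alpha+3)\frac{c^2\log(K\vee n_t)}{\theta\eta n_v}+\frac{8cL}{n_t^2}.
\end{split}
\end{equation}
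\end{Theorem}

The proof is given in Appendix \ref{app_proof}.

Theorem 3.2 of \cite{Maillard2022} assumes in addition that $3\le K\le e^{\sqrt{n_v}}$. It asserts the same inequality for $\mu_2\sqrt{\alpha+3}\,\nu_0/\eta\le\theta<1$, with the remainder
\[
 54(\alpha+3)\frac{c^2\log(K\vee n_t)}{\theta\eta n_v}+\frac{7\mu_1Lc\log K}{\theta n_t\sqrt{n_v}},
\]
where $\mu_1,\mu_2$ are numerical constants. The restriction $\alpha\ge-3$ is implicit in that statement. By \textbf{(Reg-$\cT$)}, $\sqrt{n_v}\le\sqrt{n_t}\le n_t/\sqrt3$, so for $K\ge3$ and $\theta<1$,
\[
 \frac{8}{n_t^2}\le\frac{8}{\sqrt3\,n_t\sqrt{n_v}}\le\frac{7\log K}{\theta n_t\sqrt{n_v}} .
\]
Theorem \ref{thm_main} therefore contains Maillard's theorem, with $\mu_1=1$ and $\mu_2=120$.

The two remainder terms of \eqref{eq_main} have separate origins. The first is the gap in excess risk that $n_v$ validation points detect with high probability (Proposition \ref{prop_pair}); it does not involve the size of the estimators. The second is the expected cost of a missed detection. Only this term requires the bounds of \textbf{(Uub)} and the rule for choosing the intercept (Lemma \ref{lem_diam}).

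\section{Conclusion}

The oracle inequality for Agghoo in sparse Huber regression reduces to a statement about two fixed predictors and a bound on an $L^1$ diameter. The norm inequality on the design serves only to establish \eqref{eq_intro} with $M$ of order $\kappa\log\kappa$, and any other route to \eqref{eq_intro} can be used in its place. For example, if $|W|\le\kappa\sigma$ almost surely, then $M=\kappa/\log2$ is admissible and the factor $\log\kappa$ disappears.

\appendix

\section{Proof of Theorem \ref{thm_main}}\label{app_proof}

Throughout, $P[\cdot]$ denotes integration over a new pair $(X,Y)$, while $\mathbb{P}$ and $\E$ refer to the sample. For two predictors $t,t'$, we write
\[
 W=t(X)-t'(X),\qquad \sigma^2=P[W^2],
\]
\[
 Z=\phi_c(Y-t(X))-\phi_c(Y-t'(X)).
\]
Whenever $W$ is integrable,
\begin{equation}\label{eq_lip}
 |Z|\le c|W|\qquad\text{and}\qquad\loss{t}=\loss{t'}+P[Z].
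\end{equation}
We call $(t,t')$ a \emph{sparse pair} if $t-t'$ is affine and its slope has at most $2K$ non-zero coordinates.

\subsection{Two lemmas}

The first lemma measures the curvature of the risk by the Huber function itself. In this form it is valid at all distances.

\begin{lemma}\label{lem_curv}
Under \textbf{(Lcs)}, any two predictors satisfy
\[
 \loss{t}+\loss{t'}\ge\frac\eta2\,P[\phi_c(W)].
\]
\end{lemma}

\begin{proof}
For each $r$ and almost every $u$, we have $\phi_c''(r+u)\ge\ind_{|r|\le c/2}\,\phi_{c/2}''(u)$. Integrating twice from $0$ gives, for all $u\in\R$,
\[
 \phi_c(r+u)-\phi_c(r)-u\phi_c'(r)\ge\ind_{|r|\le c/2}\,\phi_{c/2}(u).
\]
Take $r=Y-s(X)$ and $u=(s-t)(X)$, and condition on $X$. The linear term vanishes: since $\phi_c'$ is bounded, we may differentiate the conditional risk at its minimizer to get $P[\phi_c'(Y-s(X))\mid X]=0$. Hence $\loss{t}\ge\eta P[\phi_{c/2}((t-s)(X))]$, and likewise for $t'$. Finally, $\phi_{c/2}$ is even and convex, so
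\[
 \phi_{c/2}(u)+\phi_{c/2}(u')\ge2\phi_{c/2}\Bigl(\frac{u-u'}2\Bigr)=\frac12\phi_c(u-u').
\]
\end{proof}

\begin{lemma}\label{lem_moment}
Let $\kappa$ be as in \textbf{(Ni)}, and let $(t,t')$ be a sparse pair with $\sigma>0$. For every $M\ge30\,\kappa\log\kappa$,
\begin{equation}\label{eq_moment}
 P\bigl[W^2e^{|W|/(M\sigma)}\bigr]\le2\sigma^2 .
\end{equation}
\end{lemma}

\begin{proof}
Write $W=a+G$, where $a$ is constant and $G=\langle v,X-EX\rangle$ with $\Norm{v}_0\le2K$. Since $\sigma^2=a^2+P[G^2]$, the definition of $\kappa$ gives $P[e^{\pm G/(\kappa\sigma)}]\le2$ and $|a|/(\kappa\sigma)\le\log2$. Thus $U=|W|/(\kappa\sigma)$ satisfies
\[
 P[e^U]\le2e^{a/(\kappa\sigma)}+2e^{-a/(\kappa\sigma)}\le5 .
\]
Let $Q$ be the probability with density $W^2/\sigma^2=\kappa^2U^2$ with respect to $P$. For $u\ge0$ we have $u^2e^{-u/2}\le16/e^2\le3$. As $\kappa\ge\sqrt2$, it follows that
\[
 Q[e^{U/2}]=\kappa^2P[U^2e^{U/2}]\le15\kappa^2\le\kappa^{10}.
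\]
The exponent $\rho=2\kappa/M$ satisfies $\rho\le1/(15\log\kappa)<1$. By Jensen's inequality,
\[
 Q\bigl[e^{|W|/(M\sigma)}\bigr]=Q\bigl[(e^{U/2})^\rho\bigr]\le\kappa^{10\rho}\le e^{2/3}\le2,
\]
which is \eqref{eq_moment}.
\end{proof}

\subsection{Comparing two fixed predictors}

\begin{proposition}\label{prop_pair}
Assume \textbf{(Lcs)} and let $\kappa$ be as in \textbf{(Ni)}. Let $\theta\in(0,1)$ and $\varepsilon>0$ satisfy $120\,\varepsilon\kappa\log\kappa\le\theta\eta$. If $(t,t')$ is a sparse pair such that
\begin{equation}\label{eq_gap}
 (1-\theta)\loss{t}>(1+\theta)\loss{t'}+\frac{16c^2\varepsilon^2}{\theta\eta},
\end{equation}
then independent copies $Z_1,\dots,Z_m$ of $Z$ satisfy
\[
 \mathbb{P}(Z_1+\dots+Z_m\le0)\le e^{-m\varepsilon^2}.
\]
\end{proposition}

\begin{proof}
By \eqref{eq_lip}, both excess risks are finite, and \eqref{eq_gap} reads
\begin{equation}\label{eq_gap2}
 P[Z]>\theta\bigl(\loss{t}+\loss{t'}\bigr)+\frac{16c^2\varepsilon^2}{\theta\eta}.
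\end{equation}
In particular $\sigma>0$. Set $M=\theta\eta/(4\varepsilon)$. Then \eqref{eq_moment} holds by Lemma \ref{lem_moment}, and $\varepsilon\le1/M$.

\emph{The mean of $Z$.} Since $e^u\ge1+u$, \eqref{eq_moment} implies $P[|W|^3]\le M\sigma^3$. For all real $w$ and $\tau$,
\[
 \phi_c(w)\ge\frac{w^2}{2+|w|/c}\ge2\tau w^2-\tau^2w^2\Bigl(2+\frac{|w|}c\Bigr).
\]
The first inequality is clear for $|w|\le c$, and for $|w|>c$ it follows from $\phi_c(w)(2+|w|/c)=w^2+\frac32c|w|-c^2$. The second is $1/z\ge2\tau-\tau^2z$, valid for $z>0$. Taking $w=W$ and $\tau=c/(M\sigma)$ and integrating, we get
\[
 P[\phi_c(W)]\ge\frac{c\sigma}M-\frac{2c^2}{M^2}.
\]
Together with \eqref{eq_gap2} and Lemma \ref{lem_curv}, this gives
\begin{equation}\label{eq_mean}
 P[Z]>\frac{\theta\eta}2\Bigl(\frac{c\sigma}M-\frac{2c^2}{M^2}\Bigr)+\frac{16c^2\varepsilon^2}{\theta\eta}=2c\sigma\varepsilon .
\end{equation}

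\emph{The Chernoff bound.} Let $\lambda=\varepsilon/(c\sigma)$, so that $\lambda|Z|\le\varepsilon|W|/\sigma\le|W|/(M\sigma)$. By the inequality $e^{-z}\le1-z+\frac12z^2e^{|z|}$, followed by \eqref{eq_mean} and \eqref{eq_moment},
\[
 P[e^{-\lambda Z}]\le1-\lambda P[Z]+\frac{\varepsilon^2}{2\sigma^2}P\bigl[W^2e^{|W|/(M\sigma)}\bigr]\le1-2\varepsilon^2+\varepsilon^2\le e^{-\varepsilon^2}.
\]
Markov's inequality applied to $e^{-\lambda(Z_1+\dots+Z_m)}$ ends the proof.
\end{proof}

\subsection{Controlling the \texorpdfstring{$L^1$}{L1} diameter}

\begin{lemma}\label{lem_diam}
Let $\hat t_k=\learnrule_k(D_{n_t})$ and $\hat\Delta=\max_{1\le k,l\le K}P\bigl[|(\hat t_k-\hat t_l)(X)|\bigr]$. Under Hypothesis \ref{hyp_sparse} and \textbf{(Uub)},
\[
 \E[\hat\Delta]\le8Ln_t^\alpha .
\]
\end{lemma}

\begin{proof}
For $y\in\R^{n_t}$, the minimizers of $b\mapsto\sum_i\phi_c(y_i-b)$ are the zeros of the continuous non-decreasing function $g_y(b)=\sum_i\phi_c'(b-y_i)$. They form a non-empty compact interval $[b_-(y),b_+(y)]$, whose point nearest to $0$ is
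\[
 b_0(y)=\max\bigl(b_-(y),\min(0,b_+(y))\bigr).
\]
If $\Norm{y-y'}_\infty\le\delta$, then $g_{y'}(b-\delta)\le g_y(b)\le g_{y'}(b+\delta)$ for all $b$. So every zero of $g_y$ is within $\delta$ of a zero of $g_{y'}$, and conversely. Hence $b_-$ and $b_+$ are $1$-Lipschitz for $\Norm{\cdot}_\infty$, and so is $b_0$.

Put $y^0=(Y_i)_{i\le n_t}$ and $y^k=(Y_i-\langle\hat\theta_k,X_i-\bar X\rangle)_{i\le n_t}$. Point 2 of Hypothesis \ref{hyp_sparse} says that
\[
 \hat t_k(x)=b_0(y^k)+\langle\hat\theta_k,x-\bar X\rangle .
\]
Now $|\langle\hat\theta_k,\bar X-EX\rangle|\le\hat A$, so $\|y^k-y^0\|_\infty\le2\hat A$ and
\[
 P\bigl[|\hat t_k(X)-b_0(y^0)|\bigr]\le2\hat A+\hat A+\hat B .
\]
By the triangle inequality, $\hat\Delta\le6\hat A+2\hat B$, and \textbf{(Uub)} gives the result.
\end{proof}

\subsection{Conclusion of the proof}

By convexity, $\loss{\ERMag{\cT}}\le\frac1V\sum_j\loss{\ERMho{T_j}}$. By \textbf{(Reg-$\cT$)}, given $\cT$, each $\ERMho{T_j}$ has the distribution of $\ERMho{T}$ with $T=\{1,\dots,n_t\}$. It is therefore enough to prove \eqref{eq_main} for this one hold-out predictor.

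Let $k_*$ be the first index minimizing $\loss{\hat t_k}$, and put $\ell_*=\loss{\hat t_{k_*}}$. We may assume that $\E[\ell_*]<\infty$. By \eqref{eq_lip}, whichever index is selected,
\begin{equation}\label{eq_crude}
 \loss{\ERMho{T}}\le\ell_*+c\hat\Delta .
\end{equation}
If $\alpha\le-2$, then \eqref{eq_crude} and Lemma \ref{lem_diam} already prove \eqref{eq_main}. Suppose that $\alpha>-2$, and set
\[
 N=K\vee n_t,\qquad\varepsilon^2=\frac{(\alpha+3)\log N}{n_v}.
\]
By \textbf{(Ni)} and the condition on $\theta$, we have $120\,\varepsilon\kappa\log\kappa\le120\sqrt{\alpha+3}\,\nu_0\le\theta\eta$.

Condition on $D_{n_t}$. The predictors $\hat t_k$ are then fixed, and each $(\hat t_k,\hat t_{k_*})$ is a sparse pair by point 1 of Hypothesis \ref{hyp_sparse}. Call $k$ \emph{bad} if this pair satisfies \eqref{eq_gap}, and let $\Omega$ be the event that $\hat k_T$ is bad. An index can be selected only if its validation loss is at most that of $k_*$. Proposition \ref{prop_pair} with $m=n_v$ and a union bound over the bad indices thus give
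\[
 \mathbb{P}(\Omega\mid D_{n_t})\le Ke^{-n_v\varepsilon^2}=KN^{-\alpha-3}\le n_t^{-\alpha-2}.
\]
Using \eqref{eq_crude} on $\Omega$, and the negation of \eqref{eq_gap} outside $\Omega$, we obtain
\[
 (1-\theta)\loss{\ERMho{T}}\le(1+\theta)\ell_*+\frac{16c^2\varepsilon^2}{\theta\eta}+c\hat\Delta\,\ind_\Omega .
\]
Since $\hat\Delta$ is a function of $D_{n_t}$, Lemma \ref{lem_diam} yields
\[
 \E[\hat\Delta\,\ind_\Omega]\le n_t^{-\alpha-2}\,\E[\hat\Delta]\le\frac{8L}{n_t^{2}} .
\]
Taking expectations proves \eqref{eq_main}. \qed

\begin{thebibliography}{99}

\bibitem{AC2010}
S.~Arlot and A.~Celisse.
A survey of cross-validation procedures for model selection.
\emph{Statistics Surveys}, 4:40--79, 2010.

\bibitem{BM2006}
G.~Blanchard and P.~Massart.
Discussion of ``Local Rademacher complexities and oracle inequalities in risk minimization'' by V.~Koltchinskii.
\emph{Annals of Statistics}, 34(6), 2006. arXiv:0708.0094.

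\bibitem{CL2011}
T.~Cai and W.~Liu.
Adaptive thresholding for sparse covariance matrix estimation.
\emph{Journal of the American Statistical Association}, 106(494):672--684, 2011.

\bibitem{CLL2020}
G.~Chinot, G.~Lecu\'e and M.~Lerasle.
Robust high dimensional learning for Lipschitz and convex losses.
\emph{Journal of Machine Learning Research}, 21, 2020. arXiv:1905.04281.

\bibitem{Huber1964}
P.~J. Huber.
Robust estimation of a location parameter.
\emph{Annals of Mathematical Statistics}, 35(1):73--101, 1964.

\bibitem{Maillard2022}
G.~Maillard.
Aggregated hold out for sparse linear regression with a robust loss function.
\emph{Electronic Journal of Statistics}, 16(1):935--997, 2022.
Statements and numbering refer to arXiv:2002.11553.

\bibitem{MAL2021}
G.~Maillard, S.~Arlot and M.~Lerasle.
Aggregated hold-out.
\emph{Journal of Machine Learning Research}, 22(20):1--55, 2021.

\bibitem{Massart2007}
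P.~Massart.
\emph{Concentration Inequalities and Model Selection}.
Lecture Notes in Mathematics 1896. Springer, 2007.

\bibitem{Mendelson2018}
S.~Mendelson.
Learning without concentration for general loss functions.
\emph{Probability Theory and Related Fields}, 171, 2018. arXiv:1410.3192.

\bibitem{MvdG2008}
C.~Mitchell and S.~van de Geer.
Optimal oracle inequalities for model selection.
arXiv:0806.4140, 2008.

\bibitem{Tib1996}
R.~Tibshirani.
Regression shrinkage and selection via the lasso.
\emph{Journal of the Royal Statistical Society, Series B}, 58(1):267--288, 1996.

\bibitem{ZHT2007}
H.~Zou, T.~Hastie and R.~Tibshirani.
On the ``degrees of freedom'' of the lasso.
\emph{Annals of Statistics}, 35(5):2173--2192, 2007.

\end{thebibliography}

\end{document}
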